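\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\delta}
\newcommand{\dg}{d_{\fg}}
\newcommand{\dn}{d_{\nabla}}
\newcommand{\io}{\iota_{\Omega}}
\newcommand{\cw}{\langle\Omega\wedge\Omega\rangle}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Harmonic 3-forms on principal bundles]{A Direct Construction of Harmonic 3-Forms on Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Redden proved that on a principal bundle with compact simple structure group and exact Chern--Weil 4-form, the Chern--Simons 3-form, corrected by a coexact form on the base, is an adiabatic limit of harmonic forms. We give a short proof which writes down these harmonic forms by inverting one uniformly positive operator on the base. It uses no spectral sequence, no formal power series, and no prior theorem on adiabatic limits. It also covers semisimple groups and gives the rate of convergence.
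\end{abstract}

\maketitle

\section{Introduction}

Hodge theory selects a preferred form in each real cohomology class, but it seldom tells us what that form is. Degree 3 on a principal bundle is an exception. Redden \cite{Red12} found that as the base becomes large, the harmonic forms are given by the Chern--Simons form and by Hodge theory on the base. The purpose of this paper is to prove this by an elementary argument.

Here is the setting. Let $(M,g_M)$ be a closed, connected, oriented Riemannian manifold, and let $G$ be a compact, connected, semisimple Lie group with a bi-invariant metric $g_G$. Let $\pi\colon P\to M$ be a principal $G$-bundle with connection $\Theta$ and curvature $\Omega$. The connection splits $TP$ and so defines the metrics
\[ g_\dd:=\dd^{-2}\pi^*g_M\oplus g_G,\qquad \dd>0. \]
Following \cite{Red12}, we let $\cH^3(P)$ be the set of values at $\dd=0$ of those families in $C^\infty([0,1],\Omega^3(P))$ that are $g_\dd$-harmonic for every $\dd>0$. Spaces of forms carry the $C^\infty$ topology. An $Ad$-invariant symmetric bilinear form $\langle\cdot,\cdot\rangle$ on the Lie algebra $\fg$ gives a Chern--Weil form $\cw\in\Omega^4(M)$ and a Chern--Simons form $\alpha(\Theta)\in\Omega^3(P)$. Redden's theorem \cite[Theorem 4.6]{Red12} says that if $G$ is simple and $\cw$ is exact, with coexact primitive $h$, then
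\[ \alpha(\Theta)-\pi^*h\in\cH^3(P). \]

The only earlier proof we know is the original one. It rests on the theory of adiabatic limits due to Mazzeo--Melrose \cite{MM90}, Dai \cite{Dai91}, and Forman \cite{For95}. That theory realizes the Leray--Serre spectral sequence by formal power series in $\dd$, and it passes from formal to actual harmonic forms through the asymptotics of the small eigenvalues of the Laplacian. We avoid it by the following observation. A closed 3-form is made harmonic by subtracting $d$ of a 2-form. Because $H^1(G;\R)=H^2(G;\R)=0$, the only invariant 2-forms that are harmonic along the fibers come from $M$. Their contribution can be removed in advance by a Hodge projection on $M$, which does not depend on $\dd$. The Laplacian that remains is bounded below uniformly in $\dd$, so it has no small eigenvalues to analyze.

Section \ref{sec:hodge} recalls some Hodge theory and proves a routine statement on inverting a family of elliptic operators. In Section \ref{sec:invariant} we describe the right-invariant forms on $P$ and obtain the lower bound by expanding a sum of squares. The bigraded complex used there is the one in \cite{Red12}, and its rescaling comes from \cite{MM90,For95}. Lott \cite{Lot02} also studies collapsing fibrations through an operator on the base. The point of the present argument is to remove the base forms before estimating.

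Section \ref{sec:calc} contains the calculation. If $dH=\cw$ and $d^*H=0$, then Theorem \ref{thm:main} shows that the $g_\dd$-harmonic representative of the class of $\alpha(\Theta)-\pi^*H$ is
\[ \alpha(\Theta)-\pi^*H+\dd^2\xi_\dd,\qquad \xi\in C^\infty([0,1],\Omega^3(P)). \]
The choice $H=h$ gives Redden's theorem, now for all semisimple $G$. Corollary \ref{cor:all} shows that these limits make up all of $\cH^3(P)$. In particular, the form which represents a string class in \cite{Red11} differs from the $g_\dd$-harmonic representative by $O(\dd^2)$ in every $C^k$ norm.

\section{Hodge Theory and Families of Operators}\label{sec:hodge}

We use only textbook facts about elliptic operators on a closed manifold, as in \cite[Chapter III]{LM89}. The $L^2$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $W^s$ is the Sobolev space of order $s$.

\subsection{Hodge theory}
Write $d_M$ for the exterior derivative of $M$. There is an orthogonal decomposition
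\[ \Omega^3(M)=d_M\Omega^2(M)\oplus\Ker d_M^*, \]
and we let $Q$ be the projection onto $\Ker d_M^*$. Since $Q=1-d_Md_M^*\mathcal G$, with $\mathcal G$ the Green's operator, $Q$ is bounded on every $W^s$.

On $G$, the harmonic forms are the bi-invariant ones. Semisimplicity implies that there are none in degrees 1 and 2 \cite{CE48}.

\subsection{A family of elliptic operators}
The next proposition is a standard kind of semiclassical estimate. It supplies all the regularity at $\dd=0$ that we need.

\begin{proposition}\label{prop:family}
Let $V$ be the space of smooth sections of a Euclidean vector bundle over $M$. Consider operators on $V$ of the form
\[ A_\dd=\Box+\dd^2(L+R_\dd),\qquad 0\le\dd\le1, \]
and assume the following.
\begin{enumerate}
\item $L$ is a symmetric, nonnegative, elliptic differential operator of order two, and $\Box$ is a symmetric bundle map commuting with $L$.
\item $R_\dd$ is a polynomial in $\dd$ whose coefficients are bounded $W^s\to W^{s-1}$ for all integers $s\ge0$.
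\item For some $\mu\in(0,1]$, we have $(A_\dd u,u)\ge\mu\|u\|^2$ for all $u$ and $\dd$.
\end{enumerate}
Then each $A_\dd\colon V\to V$ is bijective. If $f\in C^\infty([0,1],V)$, then $u_\dd:=A_\dd^{-1}f_\dd$ also belongs to $C^\infty([0,1],V)$.
\end{proposition}

\begin{proof}
By (3), $A_0=\Box\ge\mu$ is a bundle automorphism. By (1), there is an orthonormal basis of common eigenvectors of $L$ and $\Box$, with eigenvalues $\lambda\ge0$ and $\nu\ge\mu$. Use the Sobolev norms $\|u\|_s=\|(1+L)^{s/2}u\|$. The operator $B_\dd:=\Box+\dd^2L$ is diagonal in this basis, and its eigenvalues satisfy
\begin{equation}\label{eq:eigen}
\nu+\dd^2\lambda\ge\mu,\qquad \nu+\dd^2\lambda\ge\mu\dd^2(1+\lambda).
\end{equation}
For $\dd>0$ and $s\ge0$, the map $B_\dd\colon W^{s+2}\to W^s$ is an isomorphism and $R_\dd\colon W^{s+2}\to W^s$ is compact. So $A_\dd\colon W^{s+2}\to W^s$ has index zero, and it is injective by (3). It is therefore bijective for every $s\ge 0$, and hence bijective on $V$.

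Applying \eqref{eq:eigen} to the two terms of $u=B_\dd^{-1}A_\dd u-\dd^2B_\dd^{-1}R_\dd u$ gives, for $s\ge1$,
\[ \mu\|u\|_s\le\|A_\dd u\|_s+\|R_\dd u\|_{s-2}\le\|A_\dd u\|_s+C_s\|u\|_{s-1}. \]
Also $\mu\|u\|_0\le\|A_\dd u\|_0$ by (3). By induction on $s$,
\begin{equation}\label{eq:uniform}
\|A_\dd^{-1}v\|_s\le C'_s\|v\|_s\quad\text{for all }v\in V,
\end{equation}
with $C'_s$ independent of $\dd\in[0,1]$.

Finally, we have the identity
\[ u_\epsilon-u_\dd=A_\epsilon^{-1}\bigl(f_\epsilon-f_\dd-(A_\epsilon-A_\dd)u_\dd\bigr). \]
With \eqref{eq:uniform}, it shows that $u$ is continuous whenever $f$ is. If $f$ is $C^1$, divide by $\epsilon-\dd$ and apply this continuity statement to the quotient, as a function of $\epsilon$. We obtain $u'_\dd=A_\dd^{-1}(f'_\dd-A'_\dd u_\dd)$. Induction on $k$ using this formula shows that $u$ is $C^k$ whenever $f$ is.
\end{proof}

\section{Invariant Forms on the Total Space}\label{sec:invariant}

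The metrics $g_\dd$ are right-invariant, so $d$ and its adjoints preserve the space $\Omega^*(P)^G$ of right-invariant forms. We rewrite this space in terms of bundles over $M$ and then define the operator to be inverted.

\subsection{The bigrading}
Let $(\Lambda^*,\partial)$ be the finite-dimensional complex of right-invariant forms on $G$. Left translations act on it by isometries commuting with $\partial$. Two identifications $g\mapsto pg$ of $G$ with a fiber of $P$ differ by a left translation. Hence the invariant $j$-forms on the fibers make up the associated bundle $E^j:=P\times_G\Lambda^j$, which has a metric connection $\nabla$ induced by $\Theta$. Sorting forms by horizontal degree $i$ and vertical degree $j$ gives
\[ \Omega^k(P)^G=\bigoplus_{i+j=k}\Omega^{i,j},\qquad \Omega^{i,j}=\Omega^i(M;E^j). \]
We identify $\Omega^{i,0}$ with $\Omega^i(M)$. The exterior derivative splits as
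\begin{equation}\label{eq:d}
d=\dg+\dn+\io,
\end{equation}
with terms of bidegree $(0,1)$, $(1,0)$, and $(2,-1)$. Here $\dg=(-1)^i\partial$, the operator $\dn$ is the covariant exterior derivative, and $\io$ is a bundle map given by contraction with the curvature. On $\Omega^{i,0}$ we have $d=\dn=d_M$.

To check \eqref{eq:d}, it suffices by the Leibniz rule to consider $\psi\in\Omega^{0,j}$. Evaluate $d\psi$ on invariant vertical fields $v$ and horizontal lifts $\tilde X,\tilde Y$. The three terms come from the three kinds of brackets: those of vertical fields are vertical, $[\tilde X,v]=\nabla_Xv$, and $\Theta([\tilde X,\tilde Y])=-\Omega(\tilde X,\tilde Y)$.

\subsection{Adjoints and rescaling}
Inner products and adjoints on $P$ are taken for the metric $g_1$. The maps $\partial$ and $\partial^*$ are equivariant, so they induce parallel bundle maps. These commute with $\dn$ and, by taking adjoints, with $\dn^*$. Because of the sign $(-1)^i$,
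\begin{equation}\label{eq:anti}
\dg\text{ and }\dg^*\text{ anticommute with }\dn\text{ and }\dn^*.
\end{equation}
The bundle map $\Box:=\dg\dg^*+\dg^*\dg$ is induced by the Laplacian of $G$ acting on $\Lambda^j$. So there is a $\mu\in(0,1]$ with
\begin{equation}\label{eq:gap}
\Box\ge\mu\quad\text{on }\Omega^{i,1}\text{ and }\Omega^{i,2}.
\end{equation}
Note also that $\dg^*=0$ on $\Omega^{i,1}$, since $\partial=0$ on $\Lambda^0$.

Let $\rho_\dd$ be multiplication by $\dd^i$ on $\Omega^{i,j}$. The $L^2$ product of $g_\dd$ is $\dd^{-\dim M}(\rho_\dd\,\cdot\,,\rho_\dd\,\cdot\,)$. Therefore, if we put
\[ d_\dd:=\dg+\dd\dn+\dd^2\io, \]
then for $\dd>0$ we have $d_\dd=\rho_\dd d\rho_\dd^{-1}$, and an invariant form $\omega$ is $g_\dd$-coclosed exactly when $d_\dd^*\rho_\dd\omega=0$.

\subsection{Removing the base forms}
Extend $Q$ from $\Omega^{3,0}$ to $\Omega^3(P)^G$ by the identity on the other three summands. It is an orthogonal projection which commutes with $\rho_\dd$, and its kernel is $d_M\Omega^{2,0}$. Let $V:=\Omega^{0,2}\oplus\Omega^{1,1}$, the complement of $\Omega^{2,0}$ in $\Omega^2(P)^G$. Define
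\[ \Omega^{0,1}\overset{S_\dd}\longrightarrow V\overset{T_\dd}\longrightarrow\Omega^3(P)^G,
\qquad S_\dd:=\dg+\dd\dn,\quad T_\dd:=Qd_\dd. \]
For $\gamma\in\Omega^{0,1}$, the equation $d_\dd d_\dd\gamma=0$ reads $d_\dd S_\dd\gamma=-\dd^3d_M\io\gamma$, and the right side lies in $\Ker Q$. Thus
\begin{equation}\label{eq:complex}
T_\dd S_\dd=0.
\end{equation}

\begin{proposition}\label{prop:A}
The Laplacian $A_\dd:=T_\dd^*T_\dd+S_\dd S_\dd^*$ on $V$ satisfies the hypotheses of Proposition \ref{prop:family}.
\end{proposition}

\begin{proof}
Write $u=a+b$ with $a\in\Omega^{0,2}$ and $b\in\Omega^{1,1}$. Taking $S_\dd^*u$ and then the four components of $T_\dd u$, we find
\begin{align*}
(A_\dd u,u)={}&\|\dg^*a+\dd\dn^*b\|^2+\|\dg a\|^2+\|\dd\dn a+\dg b\|^2\\
&+\|\dd\dn b+\dd^2\io a\|^2+\|\dd^2Q\io b\|^2.
\end{align*}
The cross terms in the first line add up to $2\dd\bigl((\dn\dg^*+\dg^*\dn)a,b\bigr)$, which vanishes by \eqref{eq:anti}. Since $\dg^*b=0$, we are left with
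\begin{align*}
(A_\dd u,u)={}&(\Box u,u)+\dd^2\|\dn^*b\|^2+\dd^2\|\dn a\|^2\\
&+\dd^2\|\dn b+\dd\io a\|^2+\dd^4\|Q\io b\|^2.
\end{align*}
This is at least $\mu\|u\|^2$ by \eqref{eq:gap}, which proves (3). A symmetric operator is determined by its quadratic form, so the same formula gives $A_\dd=\Box+\dd^2(L+R_\dd)$ with
\begin{align*}
L&=\dn\dn^*+\dn^*\dn,\\
R_\dd u&=\dd(\io^*\dn b+\dn^*\io a)+\dd^2(\io^*\io a+\io^*Q\io b).
\end{align*}
The operator $L$ is a twisted Hodge Laplacian on $M$, and it commutes with $\Box$ by \eqref{eq:anti}. This is (1). Each term of $R_\dd$ loses at most one derivative, which is (2).
\end{proof}

\section{Calculation of the Harmonic 3-Forms}\label{sec:calc}

Let $\langle\cdot,\cdot\rangle$ be any $Ad$-invariant symmetric bilinear form on $\fg$. It may be degenerate, and it need not be related to $g_G$. The Chern--Simons form \cite{CS74}
\[ \alpha(\Theta):=\langle\Omega\wedge\Theta\rangle-\tfrac16\langle\Theta\wedge[\Theta\wedge\Theta]\rangle=\alpha^{2,1}+\alpha^{0,3} \]
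is right-invariant and satisfies $d\alpha(\Theta)=\pi^*\cw$. Its restriction to each fiber is bi-invariant, hence harmonic, so $\dg^*\alpha^{0,3}=0$.

\begin{theorem}\label{thm:main}
Suppose $H\in\Omega^3(M)$ satisfies $d_MH=\cw$ and $d_M^*H=0$, and let $\omega:=\alpha(\Theta)-\pi^*H$. There is a family $\xi\in C^\infty([0,1],\Omega^3(P))$ of exact forms such that $\omega+\dd^2\xi_\dd$ is $g_\dd$-harmonic for all $\dd\in(0,1]$.

In particular, if $\cw$ is exact and $h$ is its unique primitive in $d_M^*\Omega^4(M)$, then $\alpha(\Theta)-\pi^*h\in\cH^3(P)$.
\end{theorem}

\begin{proof}
The form $\omega$ is closed. Put
\[ w:=\rho_\dd\omega=\alpha^{0,3}+\dd^2\alpha^{2,1}-\dd^3H. \]
Then $Qw=w$, because $H$ is coclosed. Since $\dg^*\alpha^{0,3}$, $\dg^*\alpha^{2,1}$, and $d_M^*H$ all vanish,
\[ d_\dd^*w=\dd^3f_\dd,\qquad f_\dd:=\dn^*\alpha^{2,1}+\dd\io^*\alpha^{2,1}-\dd^2\io^*H\in V. \]
Hence $T_\dd^*w=\dd^3f_\dd$. By Propositions \ref{prop:family} and \ref{prop:A}, the family
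\[ u_\dd=a_\dd+b_\dd:=A_\dd^{-1}f_\dd\in\Omega^{0,2}\oplus\Omega^{1,1} \]
is smooth on $[0,1]$.

Fix $\dd>0$ and let $z:=w-\dd^3T_\dd u_\dd$. The equation $A_\dd u_\dd=f_\dd$ says that $T_\dd^*z=\dd^3S_\dd S_\dd^*u_\dd$. By \eqref{eq:complex},
\[ \|T_\dd^*z\|^2=\dd^3(z,T_\dd S_\dd S_\dd^*u_\dd)=0. \]
So $z$ is orthogonal to $T_\dd V=Qd_\dd V$. As $Qz=z$, it is orthogonal both to $d_\dd V$ and to $\Ker Q=d_\dd\Omega^{2,0}$. Therefore $d_\dd^*z=0$, which means that
\[ \rho_\dd^{-1}z=\omega-\dd^3Qd\rho_\dd^{-1}u_\dd=\omega-\dd^2Qd(\dd a_\dd+b_\dd) \]
is $g_\dd$-coclosed. Set $\xi_\dd:=-Qd(\dd a_\dd+b_\dd)$. This family is smooth on $[0,1]$, and it consists of exact forms because $Q$ changes a form only by an exact form. Thus $\omega+\dd^2\xi_\dd$ is closed and coclosed.
\end{proof}

\begin{remark}
At $\dd=0$ we have $a_0=0$ and $b_0=\Box^{-1}\dn^*\alpha^{2,1}$. The $(1,2)$-component of $\xi_0$ is $-\dg b_0$, which up to sign is the correction term $\beta^{1,2}$ in the formal calculation of \cite{Red12}. When $\langle\cdot,\cdot\rangle$ is nondegenerate, this component vanishes exactly when $\dn^*\Omega=0$. So the order $\dd^2$ cannot be improved unless $\Theta$ is a Yang--Mills connection.
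\end{remark}

To describe all of $\cH^3(P)$ we need one more classical fact. Let $\theta$ be the Maurer--Cartan form. Every class in $H^3(G;\R)$ is represented by $\langle\theta\wedge[\theta\wedge\theta]\rangle$ for a unique invariant symmetric form $\langle\cdot,\cdot\rangle$ \cite{Kos50}.

\begin{corollary}\label{cor:all}
Let $\cK$ be the vector space of forms $\alpha(\Theta)-\pi^*H$, where $\langle\cdot,\cdot\rangle$ and $H$ range over all pairs with $d_MH=\cw$ and $d_M^*H=0$. Then $\cH^3(P)=\cK$, and this space maps isomorphically to $H^3(P;\R)$.

If $G$ is simple, fix a nonzero $\langle\cdot,\cdot\rangle$ and let $\cH^3(M)$ be the harmonic 3-forms on $M$. Then
\[ \cH^3(P)=\begin{cases}
\pi^*\cH^3(M)&\text{if }\cw\text{ is not exact},\\
\pi^*\cH^3(M)\oplus\R\,(\alpha(\Theta)-\pi^*h)&\text{if }\cw\text{ is exact}.
\end{cases} \]
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} gives $\cK\subset\cH^3(P)$. It also shows that $\cK\to H^3(P;\R)$ is injective, since an exact $\omega\in\cK$ has $\omega+\dd^2\xi_\dd=0$ for all $\dd>0$.

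Surjectivity is known (see \cite{Red11,BH15}), and we include the argument. Represent a given class by an invariant form $\phi$. Its restrictions to the fibers all define the same class in $H^3(G;\R)$, so we can choose $\langle\cdot,\cdot\rangle$ such that $\psi:=\phi-\alpha(\Theta)$ is exact on each fiber. Then $\psi^{0,3}\in\dg\Omega^{0,2}$, and after subtracting an exact form from $\phi$ we may assume $\psi^{0,3}=0$. Since $d\psi\in\Omega^{4,0}$, we now have $\dg\psi^{1,2}=0$. By \eqref{eq:gap}, $\psi^{1,2}\in\dg\Omega^{1,1}$, so it can be removed in the same way. Then $\dg\psi^{2,1}=0$, and \eqref{eq:gap} forces $\psi^{2,1}=0$. Hence $\phi=\alpha(\Theta)-\pi^*H$ with $d_MH=\cw$. Replacing $H$ by $QH$ gives a cohomologous element of $\cK$.

Now choose a basis $\omega^k$ of $\cK$, with families $\xi^k$ as in Theorem \ref{thm:main}. Let $\widetilde\omega\in C^\infty([0,1],\Omega^3(P))$ be $g_\dd$-harmonic for $\dd>0$. The coordinates $c_k(\dd)$ of the class $[\widetilde\omega(\dd)]$ in the basis $[\omega^k]$ are continuous on $[0,1]$. Harmonic representatives are unique, so
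\[ \widetilde\omega(\dd)=\sum_kc_k(\dd)\,(\omega^k+\dd^2\xi^k_\dd)\qquad\text{for }\dd>0. \]
Letting $\dd\to0$ gives $\widetilde\omega(0)\in\cK$. The last statement follows because the invariant symmetric forms on a compact simple Lie algebra form a line.
\end{proof}

For $G=SU(n)$ with $n\ge2$, the class of $\cw$ is a nonzero multiple of $c_2(P)$. For $G=Spin(n)$ with $n=3$ or $n\ge5$, it is a nonzero multiple of $\frac{p_1}{2}(P)$. These cases recover \cite[Corollary 4.7]{Red12}.

\end{document}
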